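# Hund's rule by monotonicity: a short proof of the Friesecke–Goddard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friesecke and Goddard determined the ground states of the atomic Schrödinger operator with at most ten electrons in the limit of large nuclear charge. Their proof constructs, atom by atom, all symmetry-adapted states and all interaction matrix elements. We give a short proof that treats beryllium to neon in a single argument and constructs neither. The competing energies are values of one function of two quantum numbers. This function is monotone in both, and the maximal-spin multiplet optimizes both at once. One further lemma recovers all the excited levels found by Friesecke and Goddard. Every computation can be done by hand.

## 1. Statement and background

Consider

$$H_Z=\sum_{i=1}^N\Big(-\tfrac12\Delta_i-\frac Z{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}\qquad\text{on }\ \Lambda^N L^2(\mathbb R^3;\mathbb C^2).$$

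It commutes with $G=O(3)\times SU(2)$. A *term* is an irreducible representation of $G$. It has an angular momentum $L$, a spin $S$, a parity, and dimension $(2L+1)(2S+1)$. It is written ${}^{2S+1}L$, with the letters $S,P,D$ for $L=0,1,2$ and a superscript $o$ for odd parity.

With $r=|x|$, the hydrogen $1s$, $2s$ and $2p$ orbitals are

$$u=\frac{e^{-r}}{\sqrt\pi},\qquad s=\frac{(2-r)e^{-r/2}}{\sqrt{32\pi}},\qquad p_i=\frac{x_ie^{-r/2}}{\sqrt{32\pi}}\quad(i=1,2,3).$$

The spin orbitals belonging to an orbital $a$ are $a_\uparrow,a_\downarrow$. Products of spin orbitals are wedge products, that is, Slater determinants. We use the following notation.

- $F_m=\Lambda^m\operatorname{span}\{p_{i\uparrow},p_{i\downarrow}\}$, which is zero unless $0\le m\le6$.
- $\mathcal H_m\subset F_m$ is the subspace of largest total spin.
- $A$ is multiplication by $s_\uparrow s_\downarrow$, and $B$ is multiplication by $\sum_i p_{i\uparrow}p_{i\downarrow}$. Both commute with $G$.
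- $D_Z$ is the unitary dilation $(D_Z\psi)(x)=Z^{3N/2}\psi(Zx)$.

Put $n=N-2$ and $x_+=\max(x,0)$, and define

$$\delta=2560\cdot\frac{464}{6561}=181.04\ldots,\qquad g=2\delta+85n,\qquad h=\delta+5n-55,$$

$$\gamma=\frac g{75}=\frac{475136+111537\,n}{98415},\qquad \theta(q)=\frac{-2}{\gamma+\sqrt{\gamma^2+4q}}.$$

The limiting ground spaces are

$$\Gamma_1=\operatorname{span}\{u_\uparrow,u_\downarrow\},\qquad \Gamma_2=\mathbb C\,u_\uparrow u_\downarrow,\qquad \Gamma_3=u_\uparrow u_\downarrow\operatorname{span}\{s_\uparrow,s_\downarrow\},$$

$$\Gamma_N=u_\uparrow u_\downarrow\,\big(A+\theta(q)B\big)\mathcal H_{N-4},\qquad q=(7-N)_+,\qquad 4\le N\le10.$$

**Theorem 1** ([1, Theorem 3.1]). *Let $1\le N\le10$.*

*(i) For all sufficiently large $Z$, the ground eigenspace of $H_Z$ is a single term, as follows.*

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
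| term | ${}^2S$ | ${}^1S$ | ${}^2S$ | ${}^1S$ | ${}^2P^o$ | ${}^3P$ | ${}^4S^o$ | ${}^3P$ | ${}^2P^o$ | ${}^1S$ |
| dimension | 2 | 1 | 2 | 1 | 6 | 9 | 4 | 9 | 6 | 1 |

*(ii) The orthogonal projections onto this eigenspace and onto $D_Z\Gamma_N$ differ by $O(1/Z)$ in operator norm.*

These are exactly the spaces of [1, Table 2]. Indeed, Lemma 6 below gives $\|B\varphi\|^2=q\|\varphi\|^2$ on $\mathcal H_{N-4}$. So the $B$-part vanishes for $N\ge7$. For $N=4,5,6$, a unit vector $\varphi$ gives the unit vector

$$\frac{u_\uparrow u_\downarrow}{\sqrt{1+c^2}}\Big(A\varphi+c\,\frac{B\varphi}{\sqrt q}\Big),\qquad c=\sqrt q\,\theta(q)=\frac{\gamma-\sqrt{\gamma^2+4q}}{2\sqrt q}.$$

Substituting $(n,q)=(2,3),(3,2),(4,1)$ gives

$$\begin{aligned}
c_{\rm Be}&=-\tfrac{\sqrt3}{59049}\big(2\sqrt{1509308377}-69821\big),\\
c_{\rm B}&=-\tfrac{\sqrt2}{393660}\big(\sqrt{733174301809}-809747\big),\\
c_{\rm C}&=-\tfrac1{98415}\big(\sqrt{221876564389}-460642\big).
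\end{aligned}$$

The bases listed in [1] arise, up to signs, when $\varphi$ runs through the determinants of largest $S_3$ and their normalized images under repeated spin lowering.

We also prove the extension to excited states.

**Theorem 2** ([1, Theorems 4.1 and 7.1]). *For $N=3,\dots,10$ and sufficiently large $Z$, the lowest $2,6,8,12,8,6,2,1$ eigenspaces of $H_Z$, respectively, are single terms, of the types and in the order listed in Section 6. Their energies are*

$$-\Big(1+\frac n8\Big)Z^2+\Big(w_N+\frac{\mu}{2560}\Big)Z+O(1),$$

*where*

$$w_N=\frac58+\frac{290\,n}{729}+\frac{464(n-2)}{6561}+\frac{42n^2-59n+27}{512}.$$

*The exact numbers $\mu$ and the limiting eigenspaces are given in Section 6. After dilation by $D_Z$, the limiting projections differ from the true ones by $O(1/Z)$.*

### Previous work

The $1/Z$ expansion for degenerate configurations, including the mixing of $2s^2$ with $2p^2$, is classical in physics [5, 6, 7]. The theorems above are due to Friesecke and Goddard [1], whose arXiv numbering we follow. Their proof is the simplest complete one I know. It uses:

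- eight tables of joint angular momentum and spin eigenvectors, in spaces of dimension up to 70;
- a particle–hole duality;
- 52 matrix elements computed by Slater's rules;
- Fourier transforms of orbital products, followed by residue calculus or computer algebra;
- a comparison of the resulting 45 levels.

The companion paper [2] uses the same method, and [3] automates it for larger atoms.

### What is new

The theorems are not new, and the rate $O(1/Z)$ is routine. The contribution is a proof of Theorem 1 that needs none of the five items above. Its main step is the monotonicity argument of Section 5, which locates the ground state, configuration mixing included, without classifying the competing states. Theorem 2 then needs only six Slater determinants and the evaluation of three closed formulas.

The tools are classical. Writing exchange through spin operators is due to Dirac [8]. Pair operators and their commutation relation come from the seniority and quasi-spin theory of Racah [10] and Kerman [11]. The pure $p$-shell part of Proposition 5 is a form of the Kanamori Hamiltonian [12], [13, §2]. For a group-theoretic study of the $2s$–$2p$ shell, see [14]. Lemma 4 is a rearrangement of Laplace's expansion, of the kind used to show that exchange integrals are positive (cf. [9]). The observation that irreducibility prevents splitting at higher orders is from [1].

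We use without proof the hydrogen spectrum, the min–max principle, Laplace's expansion and elementary angular momentum theory. We also use Kato's theorem [4]: the Coulomb potentials map $H^2$ into $L^2$, and atomic Hamiltonians are self-adjoint on the antisymmetric part of $H^2$.

## 2. Reduction to finite dimensions

Put $\varepsilon=1/Z$. Then $D_Z^{-1}H_ZD_Z=Z^2(H_0+\varepsilon V)$, where

$$H_0=\sum_i\Big(-\tfrac12\Delta_i-\frac1{|x_i|}\Big),\qquad V=\sum_{i<j}\frac1{|x_i-x_j|}\ge0 .$$

The hydrogen operator equals $-\frac12$ on $u$, equals $-\frac18$ on $s,p_1,p_2,p_3$, and is at least $-\frac1{18}$ on the orthogonal complement. Decompose the $N$-electron space by the numbers of electrons in these three subspaces. This shows that the ground eigenspace $\mathcal V$ of $H_0$ is $\Gamma_N$ for $N\le2$. For $3\le N\le10$, the ground eigenspace and its energy are

$$\mathcal V=u_\uparrow u_\downarrow\,\Lambda^n\operatorname{span}\{s_\uparrow,s_\downarrow,p_{i\uparrow},p_{i\downarrow}\},\qquad E_0=-1-\frac n8 .$$

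In all cases $H_0\ge E_0+\eta$ on $\mathcal V^\perp$, with $\eta=\frac18-\frac1{18}$.

Let $P$ be the projection onto $\mathcal V$, and let $W=PVP|_{\mathcal V}$. Denote the distinct eigenvalues of $W$ by $\omega_j$ and its eigenprojections by $P_j$.

**Lemma 3.** *For small $\varepsilon>0$, the spectrum of $H_0+\varepsilon V$ below $E_0+\eta$ consists of one cluster of eigenvalues $E_0+\varepsilon\omega_j+O(\varepsilon^2)$ for each $j$. The spectral projection $\Pi_j$ of the cluster satisfies $\|\Pi_j-P_j\|=O(\varepsilon)$. If $\operatorname{Ran}P_j$ is a term, then the cluster is a single eigenvalue, and its eigenspace is a term of the same type.*

*Proof.* Shift $H_0$ so that $E_0=0$. Put $d=\dim\mathcal V$ and $C=\|VP\|<\infty$. The first $d$ min–max values of $H_0+\varepsilon V$ lie in $[0,C\varepsilon]$, by using $\mathcal V$ as trial space. The next is at least $\eta$, because $V\ge0$. So the spectrum below $\eta$ consists of exactly $d$ eigenvalues, counted with multiplicity.

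Let $\lambda$ be one of them, with unit eigenvector $\psi=\varphi+\chi$, where $\varphi=P\psi$. Pairing the eigenvalue equation with $\chi$ gives

$$(\eta-\lambda)\|\chi\|^2\le\langle\chi,(H_0+\varepsilon V-\lambda)\chi\rangle=-\varepsilon\langle\chi,V\varphi\rangle\le C\varepsilon\|\chi\|.$$

Hence $\|\chi\|=O(\varepsilon)$. Applying $P$ to the equation gives

$$\|(W-\lambda/\varepsilon)\varphi\|=\|PV\chi\|\le C\|\chi\|=O(\varepsilon).$$

Therefore $\lambda/\varepsilon=\omega_j+O(\varepsilon)$ for exactly one $j$, and $\|\psi-P_j\psi\|=O(\varepsilon)$. This defines the clusters and shows $\|(1-P_j)\Pi_j\|_{\rm HS}=O(\varepsilon)$.

In particular, $P_j:\operatorname{Ran}\Pi_j\to\operatorname{Ran}P_j$ is injective. Both families of ranks sum to $d$, so it is bijective. Equality of the ranks gives

$$\|\Pi_j-P_j\|_{\rm HS}^2=2\|(1-P_j)\Pi_j\|_{\rm HS}^2=O(\varepsilon^2).$$

The bijection commutes with $G$, so the last assertion follows from Schur's lemma. ∎

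For $N=1,2$ the space $\mathcal V$ is already a term, and Theorem 1 follows. From now on $N\ge3$, and we omit the common factor $u_\uparrow u_\downarrow$ from all states.

## 3. The Coulomb integrals

For real densities write $(f|f')=\iint f(x)f'(y)|x-y|^{-1}dx\,dy$. Let $\langle\cdot\rangle$ denote the mean over the unit sphere.

Suppose that $4\pi f=Q(x)\alpha(r)$, where $Q$ is a homogeneous harmonic polynomial of degree $\ell$ and $\alpha$ is continuous and exponentially decaying. Define the *tail* of $f$ by $\tau(t)=\int_t^\infty r\alpha(r)\,dr$.

**Lemma 4.** *For two such densities with the same $\ell$,*

$$(f_1|f_2)=\langle Q_1Q_2\rangle\int_0^\infty t^{2\ell}\tau_1(t)\tau_2(t)\,dt .$$

*Proof.* By Laplace's expansion, for a unit vector $\xi$, the mean of $Q_2(\xi')/|r\xi-r'\xi'|$ over unit vectors $\xi'$ is

$$\frac{Q_2(\xi)}{2\ell+1}\,\frac{\min(r,r')^\ell}{\max(r,r')^{\ell+1}}=\frac{Q_2(\xi)}{(rr')^{\ell+1}}\int_0^{\min(r,r')}t^{2\ell}\,dt.$$

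Multiply by $Q_1(\xi)(rr')^{\ell+2}\alpha_1(r)\alpha_2(r')$, average over $\xi$, and integrate over $r$ and $r'$ before $t$. ∎

Put $\rho=\frac13\sum_ip_i^2$. Each tail below is checked by one differentiation.

| $f$ | $Q$ | $\alpha(r)$ | $\tau(t)$ |
|---|---|---|---|
| $u^2$ | $1$ | $4e^{-2r}$ | $(2t+1)e^{-2t}$ |
| $s^2$ | $1$ | $(2-r)^2e^{-r}/8$ | $(t^3-t^2+2t+2)e^{-t}/8$ |
| $\rho$ | $1$ | $r^2e^{-r}/24$ | $(t^3+3t^2+6t+6)e^{-t}/24$ |
| $us$ | $1$ | $(2-r)e^{-3r/2}/\sqrt2$ | $\sqrt2\,(4+6t-9t^2)e^{-3t/2}/27$ |
| $up_1$ | $x_1$ | $e^{-3r/2}/\sqrt2$ | $\sqrt2\,(3t+2)e^{-3t/2}/9$ |
| $sp_1$ | $x_1$ | $(2-r)e^{-r}/8$ | $-t^2e^{-t}/8$ |
| $p_1p_2$ | $x_1x_2$ | $e^{-r}/8$ | $(t+1)e^{-t}/8$ |

We have $\langle x_1^2\rangle=\frac13$, $\langle x_1^2x_2^2\rangle=\frac1{15}$ and $\int_0^\infty t^ke^{-at}dt=k!/a^{k+1}$. By symmetry, $p_1^2$ may be replaced by $\rho$ when it is paired with a radial density. With all integrals over $t>0$, Lemma 4 gives

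$$\begin{aligned}
(u^2|u^2)&=\textstyle\int(4t^2+4t+1)e^{-4t}&&=5/8,\\
(u^2|s^2)&=\textstyle\frac18\int(2t^4-t^3+3t^2+6t+2)e^{-3t}&&=17/81,\\
(u^2|p_1^2)&=\textstyle\frac1{24}\int(2t^4+7t^3+15t^2+18t+6)e^{-3t}&&=59/243,\\
(us|us)&=\textstyle\frac2{729}\int(81t^4-108t^3-36t^2+48t+16)e^{-3t}&&=16/729,\\
(up_1|up_1)&=\textstyle\frac2{243}\int(9t^4+12t^3+4t^2)e^{-3t}&&=112/6561,\\
(s^2|s^2)&=\textstyle\frac1{64}\int(t^6-2t^5+5t^4+8t+4)e^{-2t}&&=385/2560,\\
(s^2|p_1^2)&=\textstyle\frac1{192}\int(t^6+2t^5+5t^4+8t^3+12t^2+24t+12)e^{-2t}&&=415/2560,\\
(\rho|\rho)&=\textstyle\frac1{576}\int(t^6+6t^5+21t^4+48t^3+72t^2+72t+36)e^{-2t}&&=465/2560,\\
(sp_1|sp_1)&=\textstyle\frac1{192}\int t^6e^{-2t}&&=75/2560,\\
(p_1p_2|p_1p_2)&=\textstyle\frac1{960}\int(t^6+2t^5+t^4)e^{-2t}&&=27/2560.
\end{aligned}$$

Finally, $(p_1^2|p_1^2)+2(p_1^2|p_2^2)=3(\rho|\rho)$. Since $p_1^2-p_2^2$ is a rotation of $2p_1p_2$, also $(p_1^2|p_1^2)-(p_1^2|p_2^2)=2(p_1p_2|p_1p_2)$. Hence

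$$(p_1^2|p_2^2)=447/2560,\qquad (p_1^2|p_1^2)=(447+2\cdot27)/2560.$$

## 4. One formula for the interaction

Let $n_s,n_p$ count the electrons in the $s$ and $p$ orbitals, and let $\mathbf S_s,\mathbf S_p$ be their total spins. Define

$$Y=\tfrac14n_p(n_p+2)-\mathbf S_p^2+BB^*,\qquad R=\tfrac12n_sn_p-2\,\mathbf S_s\cdot\mathbf S_p .$$

The operator $Y$ acts on the $p$ electrons only. Also $R\ge0$, because $R$ is the sum over $sp$ pairs of $\frac12-2\,\mathbf S(i)\cdot\mathbf S(j)\ge0$.

**Proposition 5.** *We have $W=w_N+M/2560$, where*

$$M=27Y+75(AB^*+BA^*)+\begin{cases}0&\text{if }n_s=2,\\ h+75R&\text{if }n_s=1,\\ g-135&\text{if }n_s=0.\end{cases}\tag{1}$$

*Proof.* In terms of creation and annihilation operators for our five real orbitals, the interaction is

$$\tfrac12\sum_{a,b,c,d}(ab|cd)\sum_{\sigma,\sigma'}a^\dagger_\sigma c^\dagger_{\sigma'}d_{\sigma'}b_\sigma .$$

By the reflections $x_i\mapsto-x_i$, the integral $(ab|cd)$ vanishes unless each $p_i$ occurs an even number of times.

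*Summands involving $u$.* Both $u_\uparrow$ and $u_\downarrow$ are occupied in $\mathcal V$. A summand therefore contributes only if it recreates exactly those $u$ electrons that it annihilates. Summands annihilating two give $(u^2|u^2)$. Summands annihilating one give the one-electron operator with matrix $2(u^2|ab)-(ua|ub)$, which is diagonal by the reflection rule. By Section 3, the total is

$$\frac58+\frac{290}{729}n_s+\frac{3074}{6561}n_p=\frac58+\frac{290}{729}n+\frac{\delta\,n_p}{2560}.\tag{2}$$

*Summands not involving $u$.* Put $\beta=\sum_kp_k\otimes p_k$. By the reflection rule and Section 3, the compression of $2560/|x-y|$ to products of $s,p_1,p_2,p_3$ acts as follows:

$$\begin{aligned}
s\otimes s&\mapsto385\,s\otimes s+75\,\beta,\\
s\otimes p_i&\mapsto415\,s\otimes p_i+75\,p_i\otimes s\qquad(\text{and symmetrically}),\\
p_i\otimes p_j&\mapsto447\,p_i\otimes p_j+27\,p_j\otimes p_i+\mathbf 1_{i=j}\,(27\,\beta+75\,s\otimes s).
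\end{aligned}$$

There are three kinds of contribution, and we sum each over all electron pairs.

1. The multiples of the identity give $385\binom{n_s}2+415\,n_sn_p+447\binom{n_p}2$.

2. On antisymmetric functions, exchanging two positions is minus exchanging the two spins, so it equals $-\frac12-2\,\mathbf S(i)\cdot\mathbf S(j)$. Summed over $sp$ pairs, this is $R-n_sn_p$. Summed over $pp$ pairs, it is
$$-\tfrac12\tbinom{n_p}2-\mathbf S_p^2+\tfrac34n_p=Y-BB^*-\tbinom{n_p}2 .$$
The coefficients of these two sums are $75$ and $27$.

3. The rank-one map $a\otimes a\mapsto b\otimes b$ gives $b_\uparrow^\dagger b_\downarrow^\dagger a_\downarrow a_\uparrow$. So the remaining contributions give $27BB^*+75(AB^*+BA^*)$.

Add these to (2), and use $\binom n2=\binom{n_s}2+n_sn_p+\binom{n_p}2$. The result is

$$2560\Big(W-\frac58-\frac{290}{729}n\Big)=420\binom n2+27Y+75(AB^*+BA^*)+X,$$

where $X=\delta n_p-35\binom{n_s}2-80\,n_sn_p+75R$.

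If $n_s=2$, then $\mathbf S_s=0$ and $R=n_p=n-2$. So $X$ equals the constant $X_2=(\delta-85)(n-2)-35$. In the other two cases,

$$\begin{aligned}
n_s=1:&\quad X=(\delta-80)(n-1)+75R=X_2+h+75R,\\
n_s=0:&\quad X=\delta n=X_2+g-135.
\end{aligned}$$

Since $w_N=\frac58+\frac{290}{729}n+\big(420\binom n2+X_2\big)/2560$, this proves (1). ∎

## 5. The ground state

Let $B_i$ be multiplication by $p_{i\uparrow}p_{i\downarrow}$. The commutator $[B_i^*,B_i]$ equals $1,0,-1$ when $p_i$ holds $0,1,2$ electrons. Pair operators for different $i$ commute. Hence

$$B^*B-BB^*=3-n_p .\tag{3}$$

On $F_m$ we therefore have

$$Y=\tfrac14m(m+2)+m-3-\mathbf S_p^2+B^*B .\tag{4}$$

For $\varphi\in F_m$, the definition of $Y$ gives $YB\varphi=B\big[\frac14(m+2)(m+4)-\mathbf S_p^2+B^*B\big]\varphi$. Comparison with (4) shows

$$YB=B(Y+5).\tag{5}$$

**Lemma 6.** *Let $0\le m\le6$.*

*(a) $\mathcal H_m$ is a term of spin $\frac12\min(m,6-m)$ and parity $(-1)^m$. It has $L=0$ for $m=0,3,6$, and $L=1$ otherwise.*

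*(b) On $F_m$ we have $B^*B\ge(3-m)_+$ and $Y\ge5(m-3)_+$. Both are equalities on $\mathcal H_m$.*

*Proof.* (a) The component $S_3$ is largest when as many spins as possible point up. As a representation of $O(3)$, the corresponding eigenspace is $\Lambda^m\mathbb C^3$ if $m\le3$, and $\Lambda^3\mathbb C^3\otimes\Lambda^{m-3}\mathbb C^3$ if $m\ge3$. It is irreducible, with the stated $L$ and parity. Spin lowering generates $\mathcal H_m$ from it.

(b) The first bound follows from (3), since $B^*B\ge0$ and $BB^*\ge0$. Both $B$ and $B^*$ preserve total spin. If $m\le3$, the spin of $\mathcal H_m$ is too large to occur in $F_{m-2}$, so $B^*\mathcal H_m=0$. If $m\ge3$, it is too large to occur in $F_{m+2}$, so $B\mathcal H_m=0$. In both cases equality holds on $\mathcal H_m$.

Thus $\mathcal H_m$ maximizes $\mathbf S_p^2$ and minimizes $B^*B$. By (4) it minimizes $Y$, and substitution gives the value $5(m-3)_+$. ∎

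### Three invariant subspaces

Put $m=n-2$. The space $\mathcal V$ is the orthogonal sum of

$$\mathrm I=AF_m\oplus BF_m,\qquad \mathrm{II}=\{n_s=1\},\qquad \mathrm{III}=F_n\cap\ker B^* .$$

The operator $AB^*+BA^*$ vanishes on II and III, and $Y$ preserves both. By (1), both are invariant under $M$, and

$$M|_{\rm II}=27Y+h+75R,\qquad M|_{\rm III}=27Y+g-135 .\tag{6}$$

To treat I, take an orthonormal basis of $F_m$ consisting of joint eigenvectors of the commuting operators $\mathbf S_p^2$ and $B^*B$. We need only its existence. For a basis vector $\varphi$, write

$$\mathbf S_p^2\varphi=\sigma(\sigma+1)\varphi,\qquad B^*B\varphi=q\varphi,\qquad Y\varphi=y\varphi .$$

The spaces $\operatorname{span}\{A\varphi,B\varphi\}$ are mutually orthogonal and span I, and $\|B\varphi\|^2=q$. By (1) and (5),

$$MA\varphi=27y\,A\varphi+75\,B\varphi,\qquad MB\varphi=75q\,A\varphi+(27y+g)\,B\varphi .$$

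Hence $(A+\theta B)\varphi$ is an eigenvector with eigenvalue $27y+75q\theta$ whenever $q\theta^2-\gamma\theta-1=0$. The eigenvalues and the corresponding roots are

$$\mu_\pm=27y+\tfrac{75}2\Big(\gamma\pm\sqrt{\gamma^2+4q}\Big),\qquad \theta_-=\theta(q),\qquad\theta_+=-\frac1{q\,\theta(q)}.\tag{7}$$

If $q=0$, then $B\varphi=0$ and only $\mu_-$ occurs.

### Proof of Theorem 1

If $N=3$, then $\mathrm I=0$ and $Y=R=0$. By (6), $M=\delta-50$ on $\mathrm{II}=\Gamma_3$, and $M=2\delta-50$ on III. So the lowest eigenspace of $M$ is $\Gamma_3$.

Let $4\le N\le10$, so that $m=N-4$. By (4) and (7),

$$\mu_-=\text{const}-27\,\sigma(\sigma+1)+\Big(27q-\tfrac{75}2\sqrt{\gamma^2+4q}\Big),$$

where the constant depends only on $N$. This expression is strictly decreasing in $\sigma$. It is increasing in $q\ge0$, because $\gamma>7$ and

$$\frac{\partial\mu_-}{\partial q}=27-\frac{75}{\sqrt{\gamma^2+4q}}>0 .$$

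The vectors in $\mathcal H_m$ are exactly those with the largest $\sigma$. By Lemma 6, they also have the smallest $q$, namely $(3-m)_+=(7-N)_+$. So the lowest eigenspace of $M|_{\rm I}$ is exactly $(A+\theta(q)B)\mathcal H_m=\Gamma_N$.

By (7) and Lemma 6, its eigenvalue is at most $135(m-3)_+$. States in II and III have more than $m$ electrons in the $p$ orbitals, so there $27Y\ge135(m-3)_+$. Since $h>0$, $R\ge0$ and $g>135$, formula (6) shows that all eigenvalues on II and III are strictly larger.

Thus $\Gamma_N$ is the lowest eigenspace of $W$. The map $A+\theta(q)B$ is injective on $F_m$ and commutes with $G$. So $\Gamma_N$ is a term of the same type as $\mathcal H_{N-4}$, which Lemma 6(a) identifies. Lemma 3 now gives (i) and (ii). ∎

## 6. The excited levels

Formulas (6) and (7) diagonalize $M$ as soon as we know the terms of each $F_m$ and their values of $y$ and $q$.

Put $p_\pm=(p_1\pm ip_2)/\sqrt2$ and $p_0=p_3$. Consider the following six determinants, where $v$ is the number of electrons.

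| determinant | $1$ | $p_{+\uparrow}$ | $p_{+\uparrow}p_{0\uparrow}$ | $p_{+\uparrow}p_{0\uparrow}p_{-\uparrow}$ | $p_{+\uparrow}p_{+\downarrow}$ | $p_{+\uparrow}p_{0\uparrow}p_{+\downarrow}$ |
|---|---|---|---|---|---|---|
| $v$ | 0 | 1 | 2 | 3 | 2 | 3 |
| type | ${}^1S$ | ${}^2P^o$ | ${}^3P$ | ${}^4S^o$ | ${}^1D$ | ${}^2D^o$ |
| $y_0$ | 0 | 0 | 0 | 0 | 2 | 3 |

**Lemma 7.** *Each determinant generates a term $T$ of the stated type. The space $\bigoplus_mF_m$ is the orthogonal sum of the terms $B^kT\subset F_{v+2k}$, where $0\le k\le3-v$. On $B^kT$, the operators $Y$ and $B^*B$ have the values*

$$y=y_0+5k,\qquad q=(k+1)(3-v-k).$$

*Proof.* Raising the spin or the angular momentum of any one factor gives zero or repeats a factor. So each determinant is a highest-weight vector, and its weights give the stated type.

The operator $B$ is multiplication by $p_{+\uparrow}p_{-\downarrow}+p_{0\uparrow}p_{0\downarrow}+p_{-\uparrow}p_{+\downarrow}$. None of the six determinants contains one of these three pairs, so $B^*T=0$. If $T$ has spin $\sigma$, it follows that $Y=\frac14v(v+2)-\sigma(\sigma+1)=y_0$ on $T$. Then (5) gives $y$.

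For $\varphi\in T$, repeated use of (3) gives

$$B^*B^{k+1}\varphi=\sum_{j=0}^k(3-v-2j)\,B^k\varphi=(k+1)(3-v-k)\,B^k\varphi .$$

This gives $q$, and shows that $B^k$ is injective on $T$ for $k\le3-v$.

Any two of the listed spaces differ in type or in electron number, so they are orthogonal. Their dimensions add up to

$$4\cdot1+3\cdot6+2\cdot9+1\cdot4+2\cdot5+1\cdot10=64=\dim\bigoplus_mF_m .\qquad∎$$

### Proof of Theorem 2

Let $U=B^kT$ be a term from Lemma 7, with spin $\sigma$ and values $y,q$. By (6) and (7), the following terms decompose $\mathcal V$, and $M$ is a scalar $\mu$ on each.

**I.** Each $U\subset F_{n-2}$ gives the terms $(A+\theta_\pm B)U$, of the same type as $U$, with

$$\mu=27y+\tfrac12\Big(g\pm\sqrt{g^2+22500\,q}\Big).$$

The plus sign occurs only when $q>0$.

**II.** Each $U\subset F_{n-1}$, coupled to one $s$ electron, gives terms with the same $L$ and parity and with spin $S=\sigma\pm\frac12$. The minus sign occurs only when $\sigma>0$. On these two terms $2\,\mathbf S_s\cdot\mathbf S_p$ equals $\sigma$ and $-\sigma-1$ respectively. Hence

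$$\mu=27y+h+75\Big(\frac n2\mp\big(\sigma+\tfrac12\big)\Big).$$

Their vectors of largest $S_3$ are $s_\uparrow\varphi$ and $2\sigma\,s_\downarrow\varphi-s_\uparrow S_-\varphi$ respectively. Here $\varphi\in U$ has $S_3=\sigma$, and $S_-$ is the spin lowering operator.

**III.** Each $U\subset F_n$ with $k=0$ is itself such a term, with

$$\mu=27y+g-135 .$$

It remains to check that no two values coincide for the same $N$. The three formulas give the following values, rounded to the nearest integer.

| $N$ | I, minus sign | II | III | I, plus sign |
|---|---|---|---|---|
| 3 | | ${}^2S$ 131 | ${}^2P^o$ 312 | |
| 4 | ${}^1S$ −30 | ${}^3P^o$ 136, ${}^1P^o$ 286 | ${}^3P$ 397, ${}^1D$ 451 | ${}^1S$ 562 |
| 5 | ${}^2P^o$ −18 | ${}^4P$ 141, ${}^2D$ 270, ${}^2S$ 351, ${}^2P$ 366 | ${}^4S^o$ 482, ${}^2D^o$ 563 | ${}^2P^o$ 635 |
| 6 | ${}^3P$ −8, ${}^1D$ 46, ${}^1S$ 104 | ${}^5S^o$ 146, ${}^3D^o$ 302, ${}^3P^o$ 356, ${}^3S^o$ 446, ${}^1D^o$ 452, ${}^1P^o$ 506 | | ${}^3P$ 710, ${}^1D$ 764, ${}^1S$ 868 |
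| 7 | ${}^4S^o$ 0, ${}^2D^o$ 81, ${}^2P^o$ 121 | ${}^4P$ 361, ${}^2D$ 490, ${}^2S$ 571, ${}^2P$ 586 | | ${}^2P^o$ 936 |
| 8 | ${}^3P$ 135, ${}^1D$ 189, ${}^1S$ 251 | ${}^3P^o$ 576, ${}^1P^o$ 726 | | ${}^1S$ 1161 |
| 9 | ${}^2P^o$ 270 | ${}^2S$ 791 | | |
| 10 | ${}^1S$ 405 | | | |

Each row is strictly increasing. So every eigenspace of $W=w_N+M/2560$ is a single term, and Lemma 3 proves Theorem 2. ∎

The "PT model" of [1] is the compression of $H_Z$ to $D_Z\mathcal V$. It equals $D_Z(Z^2E_0+ZW)D_Z^{-1}$, so I–III also solve that model exactly for every $Z>0$.
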